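\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\NA}{\mathrm{NA}}

\begin{document}

\begin{center}
{\large\bf Constant scalar curvature K\"ahler metrics\\ in a neighborhood of the canonical class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold whose canonical class is nef, of numerical dimension $\nu$. We show that every K\"ahler class close to $c_1(K_X)$ with average scalar curvature close to $-\nu$ contains a unique constant scalar curvature K\"ahler metric. For minimal models of general type this covers all K\"ahler classes in a neighborhood of $c_1(K_X)$. In every intermediate Kodaira dimension we give examples where no such neighborhood exists.
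\end{abstract}

\section{Introduction}

By a theorem of Chen--Cheng \cite{CC}, a K\"ahler class with proper Mabuchi K-energy contains a constant scalar curvature K\"ahler (cscK) metric. Jian--Shi--Song \cite{JSS} deduced that if $K_X$ is semi-ample and $[\omega]$ is a K\"ahler class, then $c_1(K_X)+\delta[\omega]$ contains a cscK metric for $0<\delta<\delta_{X,[\omega]}$. Minimal surfaces of general type had been treated by Arezzo--Pacard \cite{AP}. Sj\"ostr\"om Dyrefelt \cite{SD} and Song \cite{So} extended the theorem to nef $K_X$. In the semi-ample case, the convergence of these metrics as $\delta\to0$ has since been established by Fong--Liu \cite{FL} and Jian--Shi \cite{JS}, following \cite{GJSS}.

These existence theorems are sometimes summarized by saying that all K\"ahler classes near the canonical class contain cscK metrics. What they cover, however, are segments leaving $c_1(K_X)$ in a K\"ahler direction. They say nothing about classes that approach $c_1(K_X)$ tangentially to the boundary of the K\"ahler cone. We show that the statement for a full neighborhood is false in general, and that it becomes true after adding one numerical condition.

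Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$, and suppose that $K=c_1(K_X)$ is nef. Fix a K\"ahler class $A$. It defines a norm on $H^{1,1}(X,\mathbb R)$: we let $\|\xi\|$ be the least $t\ge0$ for which $tA\pm\xi$ are both nef. The numerical dimension of $K$ is the largest $\nu$ with $K^\nu\neq0$ in cohomology, or equivalently with $K^\nu\cdot A^{n-\nu}>0$. It equals the Kodaira dimension when $K_X$ is semi-ample. For a K\"ahler class $L$ put
$$\sigma(L)=\frac{nK\cdot L^{n-1}}{L^n},$$
so that $-\sigma(L)$ is the average scalar curvature of the metrics in $L$. We will see that $\liminf_{L\to K}\sigma(L)=\nu$.

\begin{theorem}\label{main1}
Let $X$ be a compact K\"ahler manifold with nef canonical class $K$ of numerical dimension $\nu$. There is $\ve=\ve(X,A)>0$ such that every K\"ahler class $L$ with
\begin{equation}\label{hyp}
\|L-K\|<\ve,\qquad \sigma(L)<\nu+\ve
\end{equation}
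has proper K-energy and contains a unique cscK metric.
\end{theorem}

If $L-K$ is nef, then $\sigma(L)\le\nu$ by Lemma \ref{criterion}. So Theorem \ref{main1} contains the theorems of \cite{JSS,SD,So} quoted above, with a bound on $\delta$ that is uniform as $[\omega]$ ranges over a bounded set. If $K^n>0$, then $\sigma$ is continuous at $K$ with value $n$, and we obtain the following.

\begin{corollary}\label{big}
If $K_X$ is nef and big, then every K\"ahler class in some neighborhood of $K$ in $H^{1,1}(X,\mathbb R)$ contains a unique cscK metric.
\end{corollary}

The same conclusion holds for $\nu=0$ by Yau's theorem \cite{Y}. In Kodaira dimension one, the two conditions (\ref{hyp}) can be replaced by a single weaker one, which is invariant under scaling.

\begin{theorem}\label{main2}
Suppose that $K_X$ is semi-ample and $X$ has Kodaira dimension one. There is $\ve=\ve(X,A)>0$ such that every K\"ahler class $L$ with
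$$\sigma(L)\,(K\cdot L\cdot A^{n-2})<\ve$$
has proper K-energy and contains a unique cscK metric.
\end{theorem}

Here $K^2=0$, so $K\cdot L\cdot A^{n-2}=O(\|L-K\|)$. Hence in this case any fixed upper bound on $\sigma(L)$ suffices near $K$. The next theorem shows that these results are sharp.

\begin{theorem}\label{main3}
Let $0<\nu<n$. There are a projective manifold $X$ of dimension $n$ and Kodaira dimension $\nu$, with $K_X$ semi-ample, and rational K\"ahler classes $L_j\to K$, none of which contains a cscK metric. Moreover:
\begin{enumerate}
\item if $\nu=1$, one can arrange that $\sigma(L_j)(K\cdot L_j\cdot A^{n-2})$ is independent of $j$;
\item if $\nu\ge2$ and $\delta>0$ is given, one can choose $X$ and $L_j$ with $\sigma(L_j)<\nu+\delta$ for all $j$.
\end{enumerate}
\end{theorem}

To summarize, consider the assertion that on every $n$-dimensional $X$ with semi-ample $K_X$ and Kodaira dimension $\nu$, all K\"ahler classes near $K$ with $\sigma(L)\le s$ contain cscK metrics. If $\nu\in\{0,1,n\}$, it holds for every finite $s$. If $1<\nu<n$, it holds exactly for $s\le\nu$. With $s=\infty$, it holds exactly for $\nu\in\{0,n\}$.

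The method also applies to the singular varieties produced by the minimal model program. For the polarizations $K_X+\delta H$ with $H$ ample, compare Hattori \cite{H}.

\begin{theorem}\label{main4}
Let $X$ be a projective klt variety with $K_X$ nef of numerical dimension $\nu$, and let $A$ be an ample line bundle. There is $\ve>0$ such that $(X,L)$ is uniformly K-stable for every ample $\mathbb Q$-line bundle $L$ satisfying (\ref{hyp}).
\end{theorem}

On a projective klt variety, uniform K-stability implies coercivity of the K-energy by Fang--Han--Xia \cite[Appendix]{FHX}, and coercivity implies the existence of a singular cscK metric by Liu \cite{Liu}. So these polarizations carry singular cscK metrics.

The last step in the proof of Theorem \ref{main1} follows \cite{LSY,JSS,So}: we combine the $\alpha$-invariant with a lower bound for the $J$-functional. The new step is to show that (\ref{hyp}) forces $L-cK$ to be nef for some $c$ close to $1$. We first prove bigness, using an intersection inequality and the transcendental Morse inequality of Tosatti \cite{To}. We then pass to nefness by the K\"ahler cone theorem of Hacon--P\u aun \cite{HP} and Ou \cite{O}. For rational classes on projective varieties, the classical algebraic forms of these two recent results suffice. Abundance is not used.

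\section{Proof}

We use $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that $Ric(\chi)=-dd^c\log\chi^n$ represents $-K$. Let $\chi\in L$ be a K\"ahler form, and let $\varphi$ range over the smooth functions with $\chi_\varphi=\chi+dd^c\varphi>0$. For a closed real $(1,1)$-form $\theta$, set $c_\theta=n[\theta]\cdot L^{n-1}/L^n$ and
$$I_\chi(\varphi)=\int_X\varphi(\chi^n-\chi_\varphi^n),\qquad
\hat J_{\theta,\chi}(\varphi)=\int_0^1\!\!\int_X\varphi\,\big(n\theta\wedge\chi_{t\varphi}^{n-1}-c_\theta\chi_{t\varphi}^n\big)\,dt.$$
The functional $\hat J_{\theta,\chi}$ is linear in $\theta$, and it changes by a bounded amount when $\theta$ is replaced by a cohomologous form. Also $0\le\hat J_{\chi,\chi}\le I_\chi$. The Chen--Tian formula \cite{C,Ti} for the K-energy is
$$\mathcal M_\chi(\varphi)=\int_X\log\frac{\chi_\varphi^n}{\chi^n}\,\chi_\varphi^n+\hat J_{-Ric(\chi),\chi}(\varphi).$$
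It is called proper if $\mathcal M_\chi\ge\delta I_\chi-C$ for some $\delta,C>0$.

Tian's invariant $\alpha(L)$ is the supremum of those $a>0$ for which $\int_Xe^{-a(\varphi-\sup\varphi)}\chi^n$ is bounded independently of $\varphi$. If $L'-L$ is K\"ahler, then $\alpha(L)\ge\alpha(L')>0$. By Jensen's inequality,
\begin{equation}\label{entropy}
\mathcal M_\chi\ge aI_\chi+\hat J_{-Ric(\chi),\chi}-C_a\qquad\text{for }0<a<\alpha(L).
\end{equation}

\begin{theorem}[Chen--Cheng \cite{CC}]\label{ChCh}
If $\mathcal M_\chi$ is proper, then $L$ contains a cscK metric.
\end{theorem}

When $K$ is nef, this metric is unique. Indeed, it is unique modulo $\mathrm{Aut}_0(X)$ by \cite{BB}. This group is a compact torus \cite{SD}, so it acts isometrically by the Lichnerowicz--Matsushima theorem.

\begin{theorem}[G. Chen {\cite[Theorem 1.1]{GC}}]\label{GChen}
Let $\theta$ and $\chi\in L$ be K\"ahler forms on a compact K\"ahler $n$-fold. Suppose that there is $\delta'>0$ such that
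$$\big(c_\theta L^p-p[\theta]\cdot L^{p-1}\big)\cdot V\ge(n-p)\delta'\,L^p\cdot V$$
for every irreducible subvariety $V$ of dimension $p$, $1\le p\le n-1$. Then $\hat J_{\theta,\chi}$ is bounded below.
\end{theorem}

In the next three lemmas $Z$ is a compact K\"ahler $n$-fold and $K$ is an arbitrary nef class on $Z$. We define $\sigma(L)$ by the same formula as before. The first lemma is a quantitative form of the argument in \cite{JSS,So}.

\begin{lemma}\label{criterion}
Let $K$ have numerical dimension $\nu$, and let $L=[\chi]$ be a K\"ahler class such that $L-cK$ is nef for some $c>0$. Then $\sigma(L)\le\nu/c$. For every $\delta>\nu/c-\sigma(L)$ and every smooth $\eta\in K$, the functional $\hat J_{\eta,\chi}+\delta I_\chi$ is bounded below. In particular, if $K$ is the canonical class and
\begin{equation}\label{crit}
\frac{\nu}{c}-\sigma(L)<\alpha(L),
\end{equation}
then $\mathcal M_\chi$ is proper.
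\end{lemma}

\begin{proof}
Write $L=cK+\gamma$, and let $V$ be a subvariety of dimension $p$. The numbers $a_i=\binom pi c^iK^i\cdot\gamma^{p-i}\cdot V$ are nonnegative and vanish for $i>\nu$. Hence
$$cp\,K\cdot L^{p-1}\cdot V=\sum_i ia_i\le\nu\sum_ia_i=\nu\,L^p\cdot V.$$
Taking $V=Z$ gives $\delta_0:=\nu/c-\sigma(L)\ge0$. For $\delta>\delta_0$, choose a K\"ahler form $\theta\in K+\delta L$. Then $c_\theta=\sigma(L)+n\delta$, and for $p<n$ we get
$$\big(c_\theta L^p-p[\theta]\cdot L^{p-1}\big)\cdot V\ge\big((n-p)\delta-\delta_0\big)L^p\cdot V\ge(n-p)(\delta-\delta_0)L^p\cdot V.$$
By Theorem \ref{GChen}, $\hat J_{\eta,\chi}+\delta\hat J_{\chi,\chi}$ is bounded below, and hence so is $\hat J_{\eta,\chi}+\delta I_\chi$. The last assertion follows from (\ref{entropy}) with $\delta_0<\delta<a<\alpha(L)$.
\end{proof}

The next inequality is of reverse Khovanskii--Teissier type. The method of prescribing a volume form and integrating a pointwise inequality is that of Popovici \cite{P} and Lehmann--Xiao \cite{LX}; see \cite{Li} for related inequalities obtained from Hessian equations. The exact constant is essential for our purpose.

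\begin{lemma}\label{inter}
Let $K,D,A$ be nef classes on $Z$. Let $0\le j<\nu\le n$ be integers, and put $k=\nu-j$. Then
$$\big((n-j)K^{j+1}\cdot D^{n-j-1}\big)^k\,\big(K^j\cdot D^k\cdot A^{n-\nu}\big)\ \ge\ \big(k\,K^j\cdot D^{n-j}\big)^k\,\big(K^\nu\cdot A^{n-\nu}\big).$$
\end{lemma}

\begin{proof}
By continuity we may assume that the three classes are K\"ahler. Choose K\"ahler forms $\eta\in K$ and $\beta\in A$, and consider the probability measure
$$\mu=\frac{\eta^\nu\wedge\beta^{n-\nu}}{K^\nu\cdot A^{n-\nu}}.$$
Let $e_i$ be the elementary symmetric polynomials, with $e_0=1$, and let $\Gamma_p=\{e_1>0,\dots,e_p>0\}$. By the solvability of the complex Hessian equation (\cite{Sz}; for $j=0$, \cite{Y}), there is a smooth form $\omega\in D$ with
$$\eta^j\wedge\omega^{n-j}=(K^j\cdot D^{n-j})\,\mu,$$
whose vector $w$ of eigenvalues with respect to $\eta$ lies in $\Gamma_{n-j}$ at every point. Put
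$$G=(n-j)\frac{\eta^{j+1}\wedge\omega^{n-j-1}}{\eta^j\wedge\omega^{n-j}}=(j+1)\frac{e_{n-j-1}(w)}{e_{n-j}(w)}>0.$$

Suppose that $x\in\Gamma_p$ with $p\ge2$, and that $x'$ is obtained from $x$ by deleting one entry. Then $x'\in\Gamma_{p-1}$, and Newton's inequality gives
$$e_{p-1}(x)e_{p-1}(x')-e_p(x)e_{p-2}(x')=e_{p-1}(x')^2-e_p(x')e_{p-2}(x')\ge0.$$
Thus $e_{p-1}(x)/e_p(x)\ge e_{p-2}(x')/e_{p-1}(x')$. Let $S\subset\{1,\dots,n\}$ have $\nu$ elements, let $w_S=(w_i)_{i\in S}$, and put $P_i=e_i(w_S)/\binom\nu i$. Deleting $n-\nu$ entries in turn, we find that $w_S\in\Gamma_k$ and
$$G\ge(j+1)\frac{e_{k-1}(w_S)}{e_k(w_S)}=k\,\frac{P_{k-1}}{P_k}\ge k\,P_k^{-1/k}.$$
The last step is Maclaurin's inequality on $\Gamma_k$. Hence $e_k(w_S)/\binom\nu k\ge(k/G)^k$ for every $S$.

At a given point choose coordinates with $\eta=\sum\zeta_i$ and $\omega=\sum w_i\zeta_i$, where $\zeta_i=\sqrt{-1}\,dz_i\wedge d\bar z_i$. With $\zeta_S=\bigwedge_{i\in S}\zeta_i$ we have
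$$\eta^\nu=\nu!\sum_S\zeta_S,\qquad\eta^j\wedge\omega^k=\nu!\sum_S\frac{e_k(w_S)}{\binom\nu k}\,\zeta_S.$$
Since $\zeta_S\wedge\beta^{n-\nu}\ge0$, it follows that $\eta^j\wedge\omega^k\wedge\beta^{n-\nu}\ge(k/G)^k\,\eta^\nu\wedge\beta^{n-\nu}$. Integrating and using Jensen's inequality, we obtain
$$\frac{K^j\cdot D^k\cdot A^{n-\nu}}{K^\nu\cdot A^{n-\nu}}\ge\int_Z\Big(\frac kG\Big)^kd\mu\ge\Big(\frac{k}{\int_ZG\,d\mu}\Big)^k=\Big(\frac{k\,K^j\cdot D^{n-j}}{(n-j)K^{j+1}\cdot D^{n-j-1}}\Big)^k.$$
This is the required inequality.
\end{proof}

We write $D\le D'$ when $D'-D$ is pseudo-effective, and we omit pullbacks under modifications from the notation. An intersection number of nef classes does not decrease when a factor $D$ is replaced by a nef class $D'\ge D$.

We need the following properties of the volume of $(1,1)$-classes \cite{B}. It is continuous, monotone for $\le$, invariant under modifications, and positive exactly on big classes. For big $\xi$, $\vol(\xi)$ is the supremum of $D^n$ over all K\"ahler classes $D\le\xi$ on smooth modifications of $Z$. We also use the Morse inequality
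\begin{equation}\label{morse}
\vol(D-D')\ge D^n-nD^{n-1}\cdot D'\qquad(D,D'\text{ nef}).
\end{equation}
It is due to Witt Nystr\"om \cite{WN} on projective manifolds and to Tosatti \cite[Theorem 1.1]{To} on all compact K\"ahler manifolds. In the next proof we integrate the volume along a segment, as Boucksom--Favre--Jonsson \cite{BFJ} do for the Diskant inequality. Here, however, $K$ need not be big, and the estimate must not deteriorate as $L^n\to0$.

\begin{lemma}\label{psef}
Let $K,L,A$ be nef classes on $Z$ with $L^n>0$ and $K^\nu\cdot A^{n-\nu}>0$, where $1\le\nu\le n$. Choose $\Lambda>0$ such that
$$K^{\nu-i}\cdot A^{n-\nu+i}\le\Lambda^i\,K^\nu\cdot A^{n-\nu}\qquad(0\le i\le\nu).$$
Suppose that $L\le K+\ve A$ with $\ve>0$, and put $r=\Lambda\ve$. Then $\sigma(L)\ge\nu/(1+r)$, and $L-tK$ is big whenever
$$0\le t<1-\Big(1-\frac{\nu}{(1+r)\sigma(L)}\Big)^{1/\nu}.$$
\end{lemma}

\begin{proof}
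Let $D$ be a nef class on a smooth K\"ahler modification of $Z$, with $D\le uK+\ve A$ for some $u\ge0$. For $0\le j<\nu$, the binomial formula gives
$$K^j\cdot D^{\nu-j}\cdot A^{n-\nu}\le K^j\cdot(uK+\ve A)^{\nu-j}\cdot A^{n-\nu}\le(u+r)^{\nu-j}K^\nu\cdot A^{n-\nu}.$$
By Lemma \ref{inter},
\begin{equation}\label{diff}
(u+r)(n-j)\,K^{j+1}\cdot D^{n-j-1}\ge(\nu-j)\,K^j\cdot D^{n-j}.
\end{equation}
This also holds trivially for $j=\nu=1$. The case $j=0$, $D=L$, $u=1$ is the first assertion.

Let $\tau=\sup\{t:L-tK\text{ is big}\}>0$. We may assume $\tau<1$. Put $v(t)=\vol(L-tK)$, so that $v(0)=L^n$ and $v(\tau)=0$. Fix $0\le t<\tau$ and a K\"ahler class $D\le L-tK$ on a smooth modification. For $s\ge0$ put $q(s)=K\cdot(D+sK)^{n-1}$. Since $D+sK\le(1-t+s)K+\ve A$, the case $j=1$ of (\ref{diff}) says that
$$(1+r-t+s)\,q'(s)\ge(\nu-1)\,q(s).$$
So $q(s)/(1+r-t+s)^{\nu-1}$ is nondecreasing. Moreover $q(t)\le K\cdot L^{n-1}$, because $D+tK\le L$. Therefore
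$$nK\cdot D^{n-1}=nq(0)\le g(t):=\sigma(L)\,L^n\Big(1-\frac t{1+r}\Big)^{\nu-1}.$$
For $h>0$, (\ref{morse}) now gives $v(t+h)\ge\vol(D-hK)\ge D^n-hg(t)$. Taking the supremum over $D$, we get
$$v(t+h)\ge v(t)-hg(t).$$
Summing over finer and finer partitions of $[0,\tau]$ yields
$$L^n\le\int_0^\tau g(t)\,dt=\frac{(1+r)\sigma(L)}{\nu}\,L^n\left(1-\Big(1-\frac\tau{1+r}\Big)^\nu\right).$$
Hence $(1-\tau)^\nu\le\big(1-\frac\tau{1+r}\big)^\nu\le1-\frac\nu{(1+r)\sigma(L)}$, which proves the lemma.
\end{proof}

From now on $K$ is again the canonical class of $X$. We write $\ell(T,x)$ for the Lelong number of a closed positive current, normalized to be $1$ on a smooth hypersurface. If $T$ has bidimension $(p,p)$, the monotonicity formula gives
\begin{equation}\label{lelong}
\ell(T,x)\le C\,[T]\cdot A^p.
\end{equation}
Here and below, $C,C_1,C_2,\dots$ depend only on $X$ and $A$. Let $\overline{NA}(X)$ be the cone dual to the nef cone. We use the following case of the cone theorem for generalized klt pairs, due to \cite{HP,O} and stated in \cite[Theorem 1.3]{HX}.

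\begin{theorem}\label{cone}
Let $D\in H^{1,1}(X,\mathbb R)$, and let $\pi:X'\to X$ be a smooth K\"ahler modification with $\pi^*D=[E]+\beta$, where $E$ is an effective $\mathbb R$-divisor and $\beta$ is nef. Suppose that $E-K_{X'/X}$ has simple normal crossing support and coefficients less than $1$. Then there are at most countably many rational curves $R_i$ with $0<-(K+D)\cdot R_i\le2n$ such that
$$\overline{NA}(X)=\overline{NA}(X)_{K+D\ge0}+\sum_i\mathbb R_{\ge0}[R_i].$$
\end{theorem}

The next lemma adapts the usual argument with lengths of extremal rays.

\begin{lemma}\label{nef}
Let $K$ be nef and $L$ be K\"ahler. Suppose that $L-tK$ contains a closed positive current whose Lelong numbers are all less than $b$. Then $L-\big(t-(2n+1)b\big)K$ is nef.
\end{lemma}

\begin{proof}
Let $\delta>0$. By Demailly's regularization \cite{D1}, the class $D=(L+\delta A-tK)/b$ contains a positive current $T$ with analytic singularities and Lelong numbers less than $1$. Its multiplier ideal is trivial by Skoda's theorem. On a log resolution, $\pi^*T$ is the sum of an effective divisor $E$ and a positive current with bounded potentials, whose class is nef. Triviality of the multiplier ideal means that $E-K_{X'/X}$ has coefficients less than $1$. So Theorem \ref{cone} applies.

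If $K\cdot R_i=0$, then $(K+D)\cdot R_i=(L+\delta A)\cdot R_i/b>0$, a contradiction. Since $K$ is nef and integral, we conclude that $K\cdot R_i\ge1$. Thus $2nK+(K+D)$ is nonnegative on every $R_i$. It is also nonnegative on $\overline{NA}(X)_{K+D\ge0}$, so it is nef. Multiply by $b$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\nu=0$, then $K=0$ and (\ref{crit}) holds for every $L$. Assume $\nu\ge1$, and let $L$ satisfy (\ref{hyp}) with $\ve$ small. By Lemma \ref{psef}, $\sigma(L)\ge\nu-C\ve$, and $L-tK$ is big for $t=1-C_1\ve^{1/\nu}$. Moreover
$$(L-tK)\cdot A^{n-1}\le\big((1-t)K+\ve A\big)\cdot A^{n-1}\le C\ve^{1/\nu}.$$
By (\ref{lelong}), any closed positive current in $L-tK$ has Lelong numbers less than $C_2\ve^{1/\nu}$. Lemma \ref{nef} shows that $L-cK$ is nef for $c=1-C_3\ve^{1/\nu}$. Therefore
$$\frac\nu c-\sigma(L)\le C_4\ve^{1/\nu}.$$
On the other hand, $K+A-L$ is K\"ahler for $\ve<1$, so $\alpha(L)\ge\alpha(K+A)>0$. Thus (\ref{crit}) holds once $\ve$ is small in terms of $X$ and $A$. We conclude by Lemma \ref{criterion} and Theorem \ref{ChCh}.
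\end{proof}

In the setting of Theorem \ref{main2}, there is a map $\Phi:X\to B$ with connected fibers onto a smooth curve, and $K=qF$, where $F$ is the class of a fiber and $q>0$. We no longer control the norm of $L$, so we replace (\ref{lelong}) by an estimate along the fibers.

\begin{lemma}\label{fiber}
In this setting, let $L$ be K\"ahler and put $d=K\cdot L\cdot A^{n-2}$. Every closed positive current $T\in L-tK$, $t\in\mathbb R$, can be written as
$$T=\sum_{y\in B}a_y[\Phi^*y]+T',$$
where $a_y\ge0$ and $T'$ is a closed positive current with Lelong numbers at most $Cd$.
\end{lemma}

\begin{proof}
Let $a_y$ be the largest number with $T\ge a_y[\Phi^*y]$. By Siu's decomposition, the sum converges and $T'\ge0$. Fix a fiber $\Phi^*y=\sum m_iF_i$ and write $T'=\sum b_i[F_i]+R$, where $R\ge0$ has generic Lelong number zero along each $F_i$. All $b_i$ are nonnegative, and at least one vanishes.

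By \cite{D1}, there are positive currents $R_m\in[R]+\delta_mA$ with analytic singularities, where $\delta_m\to0$, whose Lelong numbers converge from below to those of $R$. The singular set of $R_m$ does not contain $F_i$. So $R_m\wedge[F_i]$ is a closed positive current, and its Lelong number at $x\in F_i$ is at least $\ell(R_m,x)$ \cite[Chapter III]{D2}. Applying (\ref{lelong}) and passing to the limit gives
$$0\le\ell(R,x)\le Cr_i\quad(x\in F_i),\qquad\text{where }r_i=[R]\cdot F_i\cdot A^{n-2}.$$
Put $l_i=L\cdot F_i\cdot A^{n-2}>0$. Since $F\cdot F_i=0$ in cohomology, we have
$$\sum_im_ir_i=\sum_im_il_i=\frac dq,\qquad\sum_jb_j\,F_j\cdot F_i\cdot A^{n-2}=l_i-r_i.$$
In particular $r_i\le d/q$ and $|l_i-r_i|\le d/q$.

By Zariski's lemma, the kernel of the matrix $(F_i\cdot F_j\cdot A^{n-2})$ is spanned by $(m_i)$. The matrix is therefore injective on each coordinate hyperplane, and so $b_j\le Cd$ for all $j$. The constant is uniform in $y$, because only finitely many fibers are reducible. The Lelong numbers of the $[F_i]$ are uniformly bounded by (\ref{lelong}). Hence $\ell(T',x)\le Cd$.
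\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Rescale $L$ so that $\sigma(L)=1$. Then $d=K\cdot L\cdot A^{n-2}<\ve$, and we may assume $\ve<1$. By (\ref{morse}), $\vol(L-tK)\ge(1-t)L^n>0$ for $0\le t<1$. So $L-K$ contains a closed positive current. Decompose it by Lemma \ref{fiber}, and replace the sum of fibers by a cohomologous smooth semipositive form. The result is a positive current in $L-K$ with Lelong numbers at most $Cd$. By Lemma \ref{nef}, $L-cK$ is nef for $c=1-C_1d$.

Next apply Lemma \ref{fiber} to an arbitrary closed positive current $T\in L$. Intersecting with $L^{n-1}$ gives
$$\sum_ya_y\le\frac{L^n}{F\cdot L^{n-1}}=nq.$$
Hence all Lelong numbers of all such $T$ are at most $C_2$. The uniform version of Skoda's theorem \cite[Chapter 8]{GZ} then gives $\alpha(L)\ge1/C_2$. Since $1/c-\sigma(L)=C_1d/(1-C_1d)$, condition (\ref{crit}) holds for small $\ve$. We conclude as before.
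\end{proof}

For Theorem \ref{main3} we destabilize a surface by a negative curve of genus at least two, as in Ross \cite{R} and Panov--Ross \cite{PR}. We then move the unstable class toward $K$ by translations along elliptic fibers.

\begin{lemma}\label{unstable}
Let $Y$ be a smooth projective surface, $\Sigma\subset Y$ a smooth, possibly disconnected curve, and $F$ a divisor, with
$$F^2=0,\qquad\Sigma\cdot F=2,\qquad\Sigma^2=-2,\qquad K_Y\cdot\Sigma>2.$$
Suppose that $M_s=\Sigma+(1+s)F$ is ample for all $s>0$. Then the K-energy of $M_s$ is unbounded below for all rational $0<s<s_0$, where $s_0>0$ depends only on $K_Y\cdot\Sigma$ and $K_Y\cdot F$. For such $s$, and any K\"ahler class $H$ on a compact manifold $W$, the class $M_s+H$ on $Y\times W$ contains no cscK metric.
\end{lemma}

\begin{proof}
For rational $0<\lambda<1$, the class $M_s-\lambda\Sigma=(1-\lambda)M_0+(s+\lambda)F$ is ample. By \cite{RT,R}, the Donaldson--Futaki invariant of the deformation to the normal cone of $\Sigma$ with parameter $\lambda$ is a positive multiple of
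$$\frac{3\big(2M_s\cdot\Sigma-\lambda(K_Y\cdot\Sigma+\Sigma^2)\big)}{2\lambda\big(3M_s\cdot\Sigma-\lambda\Sigma^2\big)}+\frac{K_Y\cdot M_s}{M_s^2}.$$
Since $M_0\cdot\Sigma=0$ and $M_0^2=2$, the limit of this expression as $s\to0$ is
$$-\frac{3(K_Y\cdot\Sigma-2)}{4\lambda}+\frac{K_Y\cdot M_0}{2}.$$
Fix $\lambda$ so small that this is negative. Then the invariant is negative for small $s$. It bounds from above the slope of the K-energy along the associated ray \cite{BHJ2}, so the K-energy is unbounded below.

On $Y\times W$, take a product reference metric. On potentials pulled back from $Y$, the K-energy is a positive multiple of that of $Y$, so it is again unbounded below. A cscK metric would minimize it \cite{BB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use that $\sigma$ is additive on products, invariant under automorphisms, and homogeneous of degree $-1$.

\emph{The case $\nu=1$.} Let $P\to\mathbb P^1$ be the rational elliptic surface defined by a general pencil of plane cubics, with fiber class $F_P=-K_P$. Its fibers are irreducible, and it has infinitely many sections $S_j$, all with $S_j^2=-1$. By the Nakai criterion, $S_j+(1+s)F_P$ is ample for $s>0$.

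Let $\pi:Y\to P$ be the double cover branched along six smooth fibers, and put $F=\pi^*F_P$ and $\Sigma_j=\pi^*S_j$. Then $K_Y=2F$ is semi-ample and $K_Y\cdot\Sigma_j=4$. So there is one rational $s>0$ for which Lemma \ref{unstable} applies to all the classes $N_j=\Sigma_j+(1+s)F$. The numbers $N_j^2$ and $N_j\cdot F$ do not depend on $j$.

Fix an ample divisor $A_Y$ and put $\rho_j=(N_j\cdot A_Y)/(K_Y\cdot A_Y)$. The classes $\Sigma_j$ are distinct, and only finitely many classes of curves have bounded degree, so $\rho_j\to\infty$. The nef classes $N_j/\rho_j$ have fixed degree and are therefore bounded. Any limit point $\xi$ satisfies $\xi^2=\xi\cdot F=0$ and $\xi\cdot A_Y=K_Y\cdot A_Y$. The Hodge index theorem gives $\xi=K_Y$. Thus $N_j/\rho_j\to K_Y$.

Let $X=Y\times W$, where $W$ is an abelian variety of dimension $n-2$ with an ample class $H$. The classes $L_j=(N_j+H)/\rho_j$ converge to $K$ and contain no cscK metrics. Both $\sigma(N_j+H)$ and the class $K\cdot(N_j+H)\in H^4(X,\mathbb R)$ are independent of $j$. This proves (1).

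\emph{The case $\nu\ge2$.} Let $B$ be a curve of genus two that is a double cover of an elliptic curve $E$. Let $P=\mathbb P(\mathcal O_B\oplus\mathcal O_B(p))$ for some $p\in B$, with fiber class $F_P$. There are disjoint sections $S_0,S_\infty$ with
$$S_0^2=-1,\qquad S_\infty\equiv S_0+F_P,\qquad K_P\equiv-2S_\infty+3F_P,$$
and $S_\infty+sF_P$ is ample for $s>0$. For $k\ge3$ the system $|2kS_\infty|$ has no base points, since it contains $2kS_\infty$ and the sum of $2kS_0$ with the pullback of any member of $|2kp|$. A general member is smooth and disjoint from $S_0$.

Let $\pi:Y\to P$ be the double cover branched along such a member, and put $F=\pi^*F_P$ and $\Sigma=\pi^*S_0$. Then
$$K_Y\equiv(k-2)(\Sigma+F)+3F$$
is ample, and $K_Y\cdot\Sigma=6$. Choose a rational $s<3/(k-2)$ as in Lemma \ref{unstable}, and put $N=(k-2)M_s$. Then $K_Y\equiv N+bF$ with $b=3-(k-2)s\in(0,3)$, and
$$\sigma(N)=2+\frac{2b\,F\cdot N}{N^2}=2+\frac{2b}{(k-2)(1+2s)}<2+\frac6{k-2}.$$

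Let $f:Y\to B\to E$ be the composite map, and let $e$ be the class of a point of $E$, so that $f^*e=2F$. Take
$$X=Y\times E\times B^{\nu-2}\times W,$$
where $W$ is an abelian variety of dimension $n-\nu-1$ with an ample class $H$. Then $K_X$ is semi-ample and $X$ has Kodaira dimension $\nu$. Let $\Psi_j$ be the automorphism of $X$ that acts on $Y\times E$ by $(y,z)\mapsto(y,z+jf(y))$ and trivially on the other factors. Viewing $e$ as a class on the second factor, set
$$L_j=\Psi_j^*\Big(N+\frac b{2j^2}\,e+K_{B^{\nu-2}}+\frac1jH\Big).$$
These are rational K\"ahler classes, and they contain no cscK metrics by Lemma \ref{unstable}.

The class $e$ is represented by a constant multiple of $\sqrt{-1}\,dz\wedge d\bar z$, and $j^{-1}\Psi_j^*dz=f^*dz+j^{-1}dz$. Hence $j^{-2}\Psi_j^*e\to f^*e=2F$, and
$$L_j\longrightarrow N+bF+K_{B^{\nu-2}}=K.$$
Finally, $\sigma(L_j)=\sigma(N)+\nu-2<\nu+6/(k-2)$. Taking $k$ large proves (2).
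\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We use the functionals of \cite{BHJ1} on normal ample test configurations. There,
$$M^{\NA}=H^{\NA}+\hat J^{\NA}_K,\qquad H^{\NA}\ge\alpha(L)I^{\NA},$$
where $\hat J^{\NA}_K=R^{\NA}-\sigma(L)E^{\NA}$, and $\alpha(L)>0$ is the infimum of the log canonical thresholds of effective divisors $\Delta\sim_{\mathbb Q}L$ \cite[\S\S7, 9]{BHJ1}. Put $\alpha_0=\alpha(K+A)$. For $\ve<1$ we have $\alpha(L)\ge\alpha_0$. It therefore suffices to prove
\begin{equation}\label{NA}
\hat J_K^{\NA}\ge-\tfrac12\alpha_0I^{\NA}.
\end{equation}
The left side vanishes if $\nu=0$, so assume $\nu\ge1$.

Apply Lemma \ref{psef} to the pullbacks of $K,L,A$ on a projective resolution $Z\to X$. We get $\sigma(L)\ge\nu-C\ve$ and an effective $\Delta\sim_{\mathbb Q}L-tK$ with $t=1-O(\ve^{1/\nu})$ rational. Choose a positive rational $b=O(\ve^{1/\nu})$ with $b(K+A)-\Delta$ ample. The log canonical threshold of $\Delta$ is at least $\alpha_0/b$. So $(X,\Delta/b')$ is klt for some positive rational $b'=O(\ve^{1/\nu})$.

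Let $mK_X$ be Cartier. By the classical cone theorem, every $(K+\Delta/b')$-negative extremal ray is spanned by a curve $R$ with $-(K+\Delta/b')\cdot R\le2n$. As in Lemma \ref{nef}, $K\cdot R\neq0$, so $K\cdot R\ge1/m$. Thus $L-cK$ is nef for $c=t-(2nm+1)b'$. For small $\ve$ we obtain $\nu/c-\sigma(L)<\alpha_0/2$.

Let $A_Z$ be ample on $Z$, and put $L_\delta=L+\delta A_Z$ for small rational $\delta>0$. Lemma \ref{criterion}, applied to $L_\delta$ and the pullback of $K$, shows that $\hat J_{\eta,\chi}+\frac12\alpha_0I_\chi$ is bounded below for $\chi\in L_\delta$. An ample test configuration for $(X,L)$ induces a semi-ample one for $(Z,L_\delta)$, by pulling back to a model dominating $Z\times\mathbb P^1$ and adding $\delta A_Z$. Taking slopes along the associated ray \cite{BHJ2} gives (\ref{NA}) for this induced configuration. Both sides are given by intersection numbers that depend continuously on $\delta\ge0$. Letting $\delta\to0$ and using the projection formula proves (\ref{NA}) on $(X,L)$.
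\end{proof}

\end{document}
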